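# Idempotent Plethories Classified

Claude

*Autonomous unpublished manuscript*

**Abstract.** Idempotent plethories encode those properties of commutative rings which are preserved by all limits and all colimits. The standard example is the ring $\mathrm{Int}(\mathbb Z)$ of integer-valued polynomials, whose algebras are the binomial rings. Elliott asked whether every idempotent $\mathbb Z$-plethory is contained in $\mathrm{Int}(\mathbb Z)$, and asked for a classification. We answer the question negatively and give the classification: at each prime $p$ one chooses either no condition, or a power of $p$ together with a partition into distinct parts. We prove the corresponding theorem over every integrally closed noetherian domain of characteristic zero.

The method has a parallel in differential categories, where the additive bialgebra structure of a modality reduces differentiation to a codereliction at the origin. For an idempotent plethory, a codereliction with values in a residue field is determined by the linear rule alone, and this controls the whole plethory.

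## 1 Introduction

Plethories were introduced by Tall and Wraith [15], and developed by Bergman and Hausknecht [3] and by Borger and Wieland [5], as the objects which act on commutative rings in the way that rings act on abelian groups. They govern $\lambda$-rings and Witt vectors, and have recently been carried over to derived algebra [2]. A plethory is idempotent when carrying an action of it is a property of a ring, with every ring map equivariant. Idempotent plethories therefore amount to classes of rings closed under limits and colimits. The linear version of their classification is classical: such classes of abelian groups correspond to ring epimorphisms out of $\mathbb Z$ [11], which were listed by Bousfield and Kan [6].

The basic non-linear example is the class of binomial rings, that is, torsion-free rings in which $a^p\equiv a \bmod p$ for all primes $p$. Its plethory is $\mathrm{Int}(\mathbb Z)=\{f\in\mathbb Q[e]: f(\mathbb Z)\subseteq\mathbb Z\}$ [9]. In [10] Elliott developed the general theory and studied the examples $\mathrm{Int}(k)\cap l[e]$, for $l$ an overring of $k$. Among the problems he poses [10, §2] are whether every idempotent $\mathbb Z$-plethory is contained in $\mathrm{Int}(\mathbb Z)$, and how to classify them. Carlson's classification of plethories over fields of characteristic zero [8] accounts for the rational part. It does not see torsion, or which subrings of $\mathbb Q[e]$ occur. To our knowledge both problems have remained open.

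We solve both. Let $p$ be a prime, let $q>1$ be a power of $p$, and let $\lambda_0>\lambda_1>\cdots$ be a possibly empty partition into distinct parts, padded with zeros. Writing $T$ for the $p$-power torsion of a ring $A$, consider the conditions
$$a^q-a\in pA+T\quad(a\in A),\qquad\qquad p^m\,t^{p^{\lambda_m}}=0\quad(t\in T,\ m\ge0).$$
Every class of rings closed under limits and colimits is obtained, in exactly one way, by imposing one such pair of conditions at each prime in some set of primes. Conversely, every such choice gives a closed class (Corollary 7.2). Non-empty partitions give plethories with torsion, such as $\mathrm{Int}(\mathbb Z)[y]/(2y,y^2)$. Theorem 7.1 extends the classification to all integrally closed noetherian domains of characteristic zero, where the number of times a part may be repeated is a ramification index.

Our approach has a parallel in the work of Blute, Cockett, Lemay and Seely [4]. They show that, for an additive bialgebra modality, differentiation at arbitrary points is equivalent to a codereliction at the origin, and they obtain the product rule from the linear rule by playing two copies of an object against each other. Section 3 contains analogues of these two arguments. For commutative Hopf algebras the passage to the origin is classical, and the resulting cotangent space is studied in [5]. Combined with idempotence, however, it shows that a codereliction with values in a residue field is determined by its value on the generator. We use this to identify the generic fibre, to exclude torsion rings, and to show that the infinitesimal part of the plethory has a single generator.

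Section 4 reduces the problem to discrete valuation rings. Section 5 constructs the examples, Section 6 proves that there are no others, and Section 7 assembles the global result. Section 8 gives separating examples.

**Conventions and Group Schemes:** Rings and algebras are commutative and unital. We write $A\ltimes M$ for the split square-zero extension of $A$ by a module $M$, and $A/x$ for $A/xA$. We use the following standard facts [16].

- **[G.1]** A commutative Hopf algebra over a field is the directed union of its finitely generated Hopf subalgebras, and is faithfully flat over each of them.
- **[G.2]** In characteristic zero, affine algebraic groups are smooth, so quotient maps are surjective on Lie algebras.
- **[G.3]** Orders of finite group schemes over a field are multiplicative in exact sequences. One with trivial identity component is étale. In characteristic $p$, one killed by Frobenius has order $p^{\dim\mathrm{Lie}}$.

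## 2 Idempotent Plethories

In this section $k$ is any ring. We recall idempotent plethories and translate them into classes of algebras.

**Definition 2.1** A **$k$-plethory** [5, 15] is a $k$-algebra $P$ together with a comonad $W$ on the category of $k$-algebras whose underlying set-valued functor is $\mathrm{Hom}(P,-)$. It is **idempotent** [10] if the comultiplication $W\to WW$ is invertible.

The counit $\varepsilon:W(A)\to A$ is evaluation at an element $e\in P$. The addition of $W$ makes $P$ a Hopf algebra in which $e$ is primitive. Its augmentation $o:P\to k$, which is the zero of $W(k)$, will be called the **origin**. The multiplication of $W$ gives a second comultiplication $\Delta^\times$, with $\Delta^\times e=e\otimes e$.

**Definition 2.2** A **closed class** is a full, isomorphism-closed subcategory of $k$-algebras which is closed under all small limits and colimits. Its objects are its **members**.

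**Lemma 2.3** *Sending $P$ to $\{A:\varepsilon_A\text{ is bijective}\}$ is a bijection from isomorphism classes of idempotent plethories to closed classes. Here $W$ is the coreflection onto the class, and $P$ is the free member on the generator $e$.*

Proof: The fixed objects of an idempotent comonad form a coreflective subcategory, which is closed under colimits and determines the comonad. When $W$ is representable it preserves limits, so this subcategory is closed under limits too.

Conversely, a full subcategory of a locally finitely presentable category which is closed under limits and directed colimits is reflective and locally presentable [1, Theorem 2.48]. So a closed class has a reflection $L$. Its inclusion is cocontinuous, so it also has a coreflection $W$. For $P=L(k[e])$ we get $W(A)=\mathrm{Hom}(P,WA)=\mathrm{Hom}(P,A)$. □

From now on $\mathcal C$ is a closed class, with associated $P$, $W$ and $L$. For an element $a$ of a member $A$, let $\varphi_a:P\to A$ be the unique map with $e\mapsto a$.

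**Lemma 2.4**

1. *$\mathcal C$ contains $k$ and is closed under tensor products, retracts, direct factors, and images of maps between members.*
2. *Each $\varepsilon_A$ is bijective on idempotents.*
3. *If $\mathcal C\subseteq\mathcal C'$ are closed and the free member of $\mathcal C'$ lies in $\mathcal C$, then $\mathcal C=\mathcal C'$. In particular, if $k[e]\in\mathcal C$ then every algebra is a member.*
4. *If a localization $k'$ of $k$ is a member, then the $k'$-algebras in $\mathcal C$ form a closed class over $k'$, with free member $k'\otimes P$.*

Proof: (1) The algebra $k$ is initial, tensor products are coproducts, and retracts are equalizers. A direct factor is a pushout along a projection $k\times k\to k$. An image is the coequalizer of a kernel pair. (2) Idempotents are maps out of the member $k\times k$. (3) The two classes have the same free member, hence the same $\varepsilon$. (4) Limits and connected colimits of $k'$-algebras are computed in $k$-algebras, and the initial object $k'$ is a member. The member $k'\otimes P$ has the required universal property. □

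The next lemma is in the spirit of Greenberg's structure theory of algebraic rings [12].

**Lemma 2.5** *Let $F$ be a $k$-algebra which is a field. Every $w\in W(F)$ with $\varepsilon(w)\ne0$ is a unit.*

Proof: Give $H=F\otimes P$ the comultiplication $\Delta^\times$, whose counit $\varepsilon^\times$ is the point $1\in W(F)$. For a linear functional $u$ on $H$ put $[u]=(\mathrm{id}\otimes u)\Delta^\times$. Then $[w]$ is the algebra endomorphism representing multiplication by $w$.

The coalgebra $H$ is a union of finite-dimensional subcoalgebras, each stable under $[w]$. So there is a Fitting decomposition $H=H_0\oplus H_1$. Here $H_0=\bigcup_n\ker[w]^n$ is an ideal, and $H_1$, the sum of the finite-dimensional subspaces $U$ with $[w]U=U$, is a subalgebra. Hence the projection $\rho$ onto $H_1$ is an algebra map.

On each finite-dimensional subcoalgebra $\rho$ is a polynomial in $[w]$. It follows that $\rho=[f]$, where $f=\varepsilon^\times\rho$ is an idempotent of $W(F)$. Since $[w]e=\varepsilon(w)e$, we have $e\in H_1$, so $\varepsilon(f)=1$. By Lemma 2.4(2), $f=1$. Thus $H_0=0$, and multiplication by $w$ is bijective. □

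## 3 Coderelictions

In this section we determine which square-zero extensions are members. We borrow our terminology from [4], although the variance is opposite and no chain rule is imposed. For uniqueness of coderelictions in the setting of linear logic, see [13].

**Definition 3.1** A **codereliction** with values in a $k$-module $M$ is a $k$-linear map $\eta:P\to M$ satisfying

- **[C.1]** Product rule: $\eta(fg)=o(f)\eta(g)+o(g)\eta(f)$.

The module $M$ is **differentiable** if for every $m\in M$ exactly one codereliction satisfies

- **[C.2]** Linear rule: $\eta(e)=m$.

Put $I=\ker o$ and $\omega=I/I^2$. Coderelictions are then the same as linear maps $\omega\to M$.

**Lemma 3.2** *Let $A$ be a member and $M$ an $A$-module. The kernel of $W(A\ltimes M)\to W(A)$ is the set of coderelictions with values in $M$. The algebra $A\ltimes M$ is a member if and only if $M$ is differentiable as a $k$-module.*

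Proof: The kernel consists of the algebra maps $P\to A\ltimes M$ whose first component is the origin. Their second components are exactly the coderelictions. The splitting of $A\ltimes M\to A$ makes the additive group of $W(A\ltimes M)$ the direct sum of $W(A)$ and this kernel. On the two summands, $\varepsilon$ is the bijection $\varepsilon_A$ and the map $\eta\mapsto\eta(e)$. □

**Corollary 3.3** *Differentiable modules are closed under kernels, cokernels and direct summands.*

Proof: For $u:M\to M'$, the algebras $k\ltimes\ker u$ and $k\ltimes\operatorname{coker}u$ are the equalizer and coequalizer of $k\ltimes u$ and $k\ltimes0$. Summands are kernels of idempotents. □

The following argument with two axes resembles one in [4, §6].

**Lemma 3.4** *For every $k$-module $M$ we have $W(k\ltimes M)=k\ltimes N$ with $N$ differentiable.*

Proof: Write $W(k\ltimes M)=k\oplus N$, where $N$ is the kernel of the map to $W(k)=k$. Addition in $M$ gives an algebra map
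$$(k\ltimes M)\times_k(k\ltimes M)\longrightarrow k\ltimes M$$
which is the identity on both axes. Since $W$ preserves pullbacks, we obtain an algebra map $k\oplus N\oplus N\to k\oplus N$ which is the identity on both copies of $N$. These copies annihilate each other in the source, so $N^2=0$. Now apply Lemma 3.2 to the member $W(k\ltimes M)$. □

**Proposition 3.5** *Let $k$ be a field or a discrete valuation ring, with residue field $\kappa$. The following are equivalent:*

1. *for some member $A$ and some map $A\to\kappa$, there is a non-zero $k$-derivation $A\to\kappa$;*
2. *there is a non-zero codereliction with values in $\kappa$;*
3. *$\kappa$ is differentiable.*

*Whether or not these hold, $\kappa\otimes\omega$ is spanned by $e$.*

Proof: (1)⇒(2). The derivation gives two distinct sections $A\to A\ltimes\kappa$. They lift to two distinct sections of $W(A\ltimes\kappa)\to W(A)=A$, so this map has non-zero kernel.

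(2)⇒(3). We have $W(k\ltimes\kappa)=k\ltimes N$ with $N\neq0$ differentiable. The linear map $\varepsilon:N\to\kappa$ is non-zero. Otherwise the identity and the projection onto $k$ would be distinct endomorphisms of $W(k\ltimes\kappa)$ having the same composite with $\varepsilon$, against the universal property of the coreflection. So $N/\pi N\ne0$, where $\pi$ generates the maximal ideal of $k$. As $\kappa$ is a summand of $N/\pi N$, Corollary 3.3 applies.

(3)⇒(1). Take $A=k\ltimes\kappa$.

Finally, either (2) fails or (3) holds. In both cases a linear map $\omega\to\kappa$ vanishing on $e$ is zero. □

## 4 Localization

In this section $k$ is a domain of characteristic zero with fraction field $K$. The case $k=K$ of the first result also follows from [8], and we claim no novelty for that case.

**Proposition 4.1** *Every $K$-algebra is a member, and $K\otimes P=K[e]$.*

Proof: By Lemma 2.5 the non-zero elements of $k$ are units in $W(K)$. So $K$ is a retract of $W(K)$, and is a member. By Lemma 2.4(4) we may assume $k=K$.

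By Proposition 3.5, $\dim\omega\le1$. Write $P$ as the union of finitely generated Hopf subalgebras $H_i\ni e$, and put $G_i=\operatorname{Spec}H_i$. By [G.2] the cotangent space of $G_i$ injects into $\omega$, so $\dim G_i\le1$.

Multiplication by an integer $n\ge1$ is invertible on $W$. It therefore induces an injective endomorphism of $H_i$, and so a surjective endomorphism of $G_i$. Taking $n$ to be the order of the component group shows that $G_i$ is connected.

Now $e:G_i\to\mathbb G_a$ is a non-zero homomorphism. So $G_i$ becomes $\mathbb G_a$ over $\overline K$, and in characteristic zero $e$ is then an isomorphism. Hence $H_i=K[e]$ for all $i$. □

Let $\overline P$ be the image of $P$ in $K[e]$. It is a member, and is the quotient of $P$ by its torsion. For any torsion-free algebra $A$, the counit therefore identifies
$$W(A)=\{a\in A: f(a)\in A\text{ for all }f\in\overline P\}.\tag{4.1}$$

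**Proposition 4.2** *Every localization of $k$ is a member. An algebra $A$ is a member if and only if $A_{\mathfrak m}$ is a member for every maximal ideal $\mathfrak m$ of $k$.*

Proof: As $k$ is a member, $f(k)\subseteq k$ for all $f\in\overline P$. Any polynomial with this property also maps each $S^{-1}k$ into itself [7]. Indeed, if $\deg f=n$ and $s\in S$, apply induction on the degree to $s^nf(X)-f(sX)$ and evaluate at $a/s$. By (4.1), $S^{-1}k$ is a member.

It follows that $L(A)\otimes k_{\mathfrak m}$ is a member, and so it is the reflection of $A_{\mathfrak m}$. Bijectivity of $A\to L(A)$ can be tested at maximal ideals. □

## 5 Constructing Idempotent Plethories

In this section and the next, the base is a discrete valuation ring $\mathcal O$ of characteristic zero, with uniformizer $\pi$, fraction field $K$, and finite residue field $\kappa$ of characteristic $p$. Let $v$ be the valuation of $p$, and let $T(A)$ be the ideal of $\pi$-power torsion in $A$. For $q=|\kappa|^n$ with $n\geq1$, let $\mathcal O_q$ be the unramified extension of the completion $\widehat{\mathcal O}$ with residue field $\mathbb F_q$.

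**Definition 5.1** A partition $\lambda=(\lambda_0\ge\lambda_1\ge\cdots)$, padded with zeros, is **admissible** if no non-zero part occurs more than $v$ times. For admissible $\lambda$, let $\mathcal C(q,\lambda)$ be the class of algebras $A$ satisfying:

- **[R.1]** Fermat rule: $a^q-a\in\pi A+T(A)$ for all $a\in A$.
- **[R.2]** Torsion rule: $\pi^mt^{p^{\lambda_m}}=0$ for all $t\in T(A)$ and $m\ge0$.

The torsion rule makes $T(A)$ a nil ideal killed by a fixed power of $\pi$. For $\lambda=\emptyset$ it says that $T(A)=0$. Put
$$J_\lambda=(\pi^my^{p^{\lambda_m}}:m\ge0)\subseteq\mathcal O[y],\qquad \mathrm{Int}_q=\{f\in K[x]:f(\mathcal O_q)\subseteq\mathcal O_q\}.$$
Rings of the second kind are studied in [14]. A **root** of an ideal $J\subseteq\mathcal O[y]$ is an element of an algebra at which every polynomial in $J$ vanishes.

**Lemma 5.2**

1. *If $\lambda$ is admissible, the roots of $J_\lambda$ in any algebra form an ideal.*
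2. *Let $J\subseteq y\mathcal O[y]$ be an ideal of $\mathcal O[y]$ containing a power of $y$ and some $\pi^by$, and put $R=\mathcal O[y]/J$. If $y\otimes1+1\otimes y$ and $y\otimes y$ are roots of $J$ in $R\otimes R$, then $J=J_\lambda$ for a unique admissible $\lambda$.*

Proof: See Appendix A. □

**Lemma 5.3** *If a map $B\to A$ of torsion-free algebras is injective modulo $\pi$, then $B=(K\otimes B)\times_{K\otimes A}A$.*

Proof: Suppose that $b/\pi^n$ maps into $A$, with $b\in B$ and $n>0$. Then $b$ maps into $\pi A$, so $b\in\pi B$. Conclude by induction on $n$. □

**Lemma 5.4** *Let $B\in\mathcal C(q,\emptyset)$.*

1. *If $\pi$ is nilpotent in $A$ and $\mathfrak a$ is a nil ideal, every map $B\to A/\mathfrak a$ lifts uniquely to $A$.*
2. *If $T(A)$ is nil and killed by some $\pi^b$, every map $B\to A/T(A)$ lifts uniquely to $A$.*
3. *Every map $B\to\mathbb F_q$ lifts to $\mathcal O_q$, and $B$ has a map to a power of $\mathcal O_q$ which is injective modulo $\pi$.*

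Proof: (1) The ring $B/\pi$ is a directed union of finite étale $\kappa$-algebras. The colimit of their étale lifts over $\mathcal O/\pi^m$ maps to $B/\pi^m$. This map is bijective modulo $\pi$ and has flat target, so it is bijective. Thus $B/\pi^m$ is a directed colimit of étale algebras, and maps from étale algebras lift uniquely along nil ideals.

(2) Write $T=T(A)$. Since $T\cap\pi^bA=\pi^bT=0$, the algebra $A$ is the pullback of $A/T$ and $A/\pi^b$ over $A/(T+\pi^bA)$. Apply (1) to $A/\pi^b$.

(3) Apply (1) to each $\mathcal O_q/\pi^m$. The identity $a^q=a$ shows that maps to $\mathbb F_q$ separate the elements of $B/\pi$, which gives the last claim. □

**Proposition 5.5** *The class $\mathcal C(q,\lambda)$ is closed. Its free member is*
$$\mathrm{Int}_q\otimes\mathcal O[y]/J_\lambda,\qquad\text{with generator } e=x+y.$$

Proof: First let $\lambda=\emptyset$. The class contains $\mathcal O$ and is closed under products and directed colimits. The equalizer $E$ of two maps $B\to B'$ between members is torsion-free, and $E/\pi\to B/\pi$ is injective because $B'$ is torsion-free. So $E$ is a member.

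A pushout $B_1\otimes_{B_0}B_2$ of members satisfies $a^q\equiv a \bmod\pi$, since its generators do. The kernel of $\pi$ on it is a quotient of
$$\mathrm{Tor}_1^{B_0}(B_1,B_2/\pi)\cong\mathrm{Tor}_1^{B_0/\pi}(B_1/\pi,B_2/\pi).$$
This vanishes because $B_0/\pi$ is von Neumann regular. Hence $\mathcal C(q,\emptyset)$ is closed.

For general $\lambda$, Lemma 5.4(2) gives every member a decomposition $A=B\oplus T(A)$, where $B$ is a subalgebra in $\mathcal C(q,\emptyset)$. By uniqueness of lifts, all maps between members respect these decompositions. Limits are therefore computed on the two summands separately, and are members.

The colimit of a diagram of members $B_i\oplus T(A_i)$ is $(\operatorname{colim}B_i)\oplus\mathfrak a$, where $\mathfrak a$ is the ideal generated by the images of the $T(A_i)$. By Lemma 5.2(1), $\mathfrak a$ consists of roots of $J_\lambda$. So $\mathfrak a$ is the torsion ideal of the colimit, and both rules hold.

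Both $\mathrm{Int}_q$ and $\mathcal O[y]/J_\lambda$ are members, and hence so is their tensor product. Let $A=B\oplus T(A)$ be a member. Lemmas 5.3 and 5.4(3) show that $f(b)\in B$ for all $f\in\mathrm{Int}_q$ and $b\in B$. Together with Lemma 5.4(2), this identifies maps $\mathrm{Int}_q\to A$ with elements of $B$, by evaluation at $x$. Maps $\mathcal O[y]/J_\lambda\to A$ are elements of $T(A)$. So maps out of the tensor product correspond to elements of $A$, by evaluation at $x+y$. □

## 6 Idempotent Plethories over a Discrete Valuation Ring

In this section we show that Section 5 accounts for every non-trivial example. Fix a closed class $\mathcal C$ which does not contain all $\mathcal O$-algebras.

By Proposition 4.1, $\mathcal C$ contains all $K$-algebras. So for each member $A$, the image $A/T(A)$ of $A\to K\otimes A$ is a member. If $e$ were transcendental over $\kappa$ in $\overline P/\pi$, Lemma 5.3 would make $\mathcal O[e]$ a member, contrary to Lemma 2.4(3). Applying the maps $\varphi_a$, we obtain a non-zero $g\in\kappa[X]$ such that
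$$g(a)=0\quad\text{for every torsion-free member }A\text{ and every }a\in A/\pi.\tag{6.1}$$

**Lemma 6.1** *No non-zero member is killed by a power of $\pi$.*

Proof: Otherwise, taking the image of $\mathcal O$, some $\mathcal O/\pi^m$ with $m\ge1$ is a member. Fix $n>\deg g$. The $n$-fold fibre product $R'\subseteq\mathcal O^n$ of $\mathcal O$ over $\mathcal O/\pi^m$ is a member. It is a finite local $\mathcal O$-algebra with residue field $\kappa$, and so are all its subalgebras.

Choose distinct $a_1,\dots,a_n\in\pi^m\mathcal O$, and let $R\subseteq R'$ be generated by $(a_1,\dots,a_n)$. Then $R\cong\mathcal O[X]/\prod_i(X-a_i)$ has finite colength in $R'$, and $R/\pi\cong\kappa[X]/X^n$. By (6.1), $R$ is not a member.

Let $R''$ be minimal among members with $R\subseteq R''\subseteq R'$, and let $\mathfrak m_R$ be the maximal ideal of $R$. Since $R''\ne R$, Nakayama's lemma shows that the finite local $\kappa$-algebra $R''/\mathfrak m_RR''$ is larger than $\kappa$. It therefore maps onto $\kappa[t]/t^2$. The coefficient of $t$ is a non-zero derivation $\partial:R''\to\kappa$ vanishing on $R$.

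By Proposition 3.5 and Lemma 3.2, $R''\ltimes\kappa$ is a member. So $\ker\partial$, the equalizer of two sections $R''\to R''\ltimes\kappa$, is a member. This contradicts minimality. □

**Lemma 6.2** *There are powers $r<r'$ of $|\kappa|$ such that $a^r\equiv a^{r'}\bmod\pi$ for every element $a$ of every member $A$. Moreover, $T(A)$ is nil.*

Proof: Let $w:P\to F$ be a map to a field in which $\pi=0$. By Lemma 6.1 the torsion ideal of the member $W(F)$ contains no unit. By Lemma 2.5 it is therefore killed by $\varepsilon$. Applying (6.1) to $W(F)/T(W(F))$ gives $g(w(e))=0$. Thus $g(e)$ lies in every prime of $P/\pi$, and is nilpotent. So $e$ generates a finite $\kappa$-subalgebra of $P/\pi$, and $e^r=e^{r'}$ there for suitable $r<r'$. Now apply $\varphi_a$.

Let $t\in T=T(A)$. Some positive power $u$ of $t$ satisfies $u^2-u\in T\cap\pi A=\pi T$. The ideal $\pi T$ is nil, so $u$ is congruent modulo $\pi T$ to an idempotent $u'\in T$. The direct factor $u'A$ is a member killed by a power of $\pi$. Hence $u'=0$, and $t$ is nilpotent. □

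In particular $P/\pi^m$ has dimension zero. Let $P_m$ be its localization at the maximal ideal $I+\pi P$. The maximal ideal of $P_m$ is nil, so on $\mathcal O/\pi^m$-algebras $P_m$ represents the subgroup $\ker\big(W(A)\to W(A_{\mathrm{red}})\big)$. Thus $P_m$ is a Hopf algebra in which $e$ is primitive. As $\overline P\otimes\overline P$ is torsion-free, $\overline P$ is a quotient Hopf algebra of $P$, and we define $\overline P_m$ in the same way.

**Lemma 6.3** *The $\kappa$-algebra $P_1$ is generated by the nilpotent element $e$.*

Proof: Let $\mathfrak n$ be the maximal ideal of $P_1$, and let $\mathfrak n^{[s]}$ be the ideal generated by the $s$-th powers of its elements. Lemma 6.2 gives $\mathfrak n^{[r]}=0$.

The quotient $E=P_1/(eP_1+\mathfrak n^{[p]})$ is a Hopf algebra, since it represents the intersection of the kernels of $\varepsilon$ and of Frobenius. Its cotangent space is zero by Proposition 3.5. Its finitely generated Hopf subalgebras define finite group schemes $G_i$ killed by Frobenius. Counting orders by [G.3] shows that the quotient maps $G_j\to G_i$ are surjective on Lie algebras. So the cotangent space of each $G_i$ injects into that of $E$. Hence every $G_i$ is trivial, and $E=\kappa$.

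Thus $\mathfrak n=eP_1+\mathfrak n^{[p]}$. Iterating gives $\mathfrak n=eP_1+\mathfrak n^{[r]}=eP_1$. So $P_1=\kappa+eP_1$ with $e$ nilpotent, which proves the claim. □

**Proposition 6.4** *The torsion-free members are exactly the algebras in $\mathcal C(q,\emptyset)$, for some $q$.*

Proof: By Lemma 6.3, $\overline P_1\cong\kappa[X]/X^d$ for some $d\geq1$, with $X$ corresponding to $e$. Since $\overline P_m$ is flat over $\mathcal O/\pi^m$, it is isomorphic to $(\mathcal O/\pi^m)[X]/(f)$ with $f$ monic of degree $d$.

As $e$ is primitive, $f(X+Y)-f(X)-f(Y)$ lies in $(f(X),f(Y))$. It has degree less than $d$ in each variable, so it is zero. If $d\ge2$, its coefficient of $X^{d-1}Y$ is $d$. Then $d\in\pi^m\mathcal O$ for all $m$, which is impossible in characteristic zero. Hence $\overline P_1=\kappa$.

By Lemma 6.2, the finitely generated Hopf subalgebras of $\overline P/\pi$ are finite. By [G.1] their local rings at the origin embed in $\overline P_1=\kappa$, so they are étale. Thus $\overline P/\pi$ is reduced, and Lemma 6.2 gives $e^q=e$ in it for some power $q>1$ of $|\kappa|$. Take $q$ minimal. Then all torsion-free members lie in $\mathcal C(q,\emptyset)$.

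By minimality, the values of $e$ under the maps $\overline P\to\mathbb F_q$ generate $\mathbb F_q$ over $\kappa$. These maps lift to $\mathcal O_q$, so $W(\mathcal O_q)$ surjects onto $\mathbb F_q$. By (4.1), $W(\mathcal O_q)$ is a topologically closed $\mathcal O$-subalgebra of $\mathcal O_q$, and hence an $\widehat{\mathcal O}$-submodule. By Nakayama's lemma it equals $\mathcal O_q$. So $\mathcal O_q$ is a member. Lemmas 5.3 and 5.4(3) now express every algebra in $\mathcal C(q,\emptyset)$ as a pullback of members. □

**Lemma 6.5** *There is an integer $b$ such that $\pi^bT(A)=0$ for every member $A$.*

Proof: The preceding proof shows that $\overline P_m=\mathcal O/\pi^m$. So the augmentation ideal $I_m$ of $P_m$ is generated by the image of $T(P)$. By Lemma 6.3 the ideal $I_1$ of the local ring $P_1$ is principal, so a single $t\in T(P)$ generates it. Since $I_m/\pi I_m=I_1$, the same $t$ generates every $I_m$. Choose $b$ with $\pi^bt=0$. Then $\pi^be=0$ in every $P_m$.

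Let $a\in T=T(A)$. The composite of $\varphi_a$ with the map to the member $A/T$ kills $e$, so it is the origin. Thus $\varphi_a(I)$ lies in the nil ideal $T$, and $P\to A/\pi^m$ factors through $P_m$. Taking $m=b+1$ gives $\pi^ba\in T\cap\pi^{b+1}A=\pi^{b+1}T$. So $M=\pi^bT$ is divisible, and consequently $MT=0$.

The algebra $\mathcal O\oplus T=\mathcal O\times_{A/T}A$ is a member. Since $MT=0$, the map $c+a\mapsto c+\pi^ba$ is an algebra endomorphism of it, with image $\mathcal O\ltimes M$. Hence $M$ is differentiable.

If $M\neq0$, then as a divisible torsion module it has $K/\mathcal O$ as a summand. The module $K$ is also differentiable, because $K$ and $K\ltimes K$ are members. By Corollary 3.3, $\mathcal O=\ker(K\to K/\mathcal O)$ is then differentiable. So $\mathcal O\ltimes\mathcal O$ is a member, contrary to Proposition 6.4. □

**Theorem 6.6** *The closed classes of $\mathcal O$-algebras are the class of all algebras and the classes $\mathcal C(q,\lambda)$ with $\lambda$ admissible. These are pairwise distinct.*

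Proof: They are closed by Proposition 5.5. Let $\mathcal C$ be as above, with $q$ as in Proposition 6.4. By Lemmas 6.2 and 6.5, Lemma 5.4(2) applies to every member. In particular $P\to\overline P$ has a unique section $\sigma$. Form the pushout of $\sigma$ and the origin $\overline P\to\mathcal O$:
$$R=P\otimes_{\overline P}\mathcal O=\mathcal O\oplus T(R).$$
This is a member and a quotient of $P$. Let $y\in T(R)$ be the image of $e$.

For a member $A$, the map $\varphi_a$ factors through $R$ exactly when $\varphi_a\sigma$ is the origin. By Lemma 5.4(2) this can be tested in $A/T(A)$, where it says that $a=0$. So evaluation at $y$ gives a bijection
$$\mathrm{Hom}(R,A)\cong T(A)\qquad(A\in\mathcal C).\tag{6.2}$$

As in the proof of Lemma 6.5, the surjection $P\to R/\pi$ factors through $P_1$. By Lemma 6.3, $y$ generates $R/\pi$. Since $\pi^bT(R)=0$, it also generates $R$. Thus $R=\mathcal O[y]/J$, where $J\subseteq y\mathcal O[y]$ contains $\pi^by$ and a power of $y$.

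By (6.2), every torsion element of every member is a root of $J$. This applies to $y\otimes1+1\otimes y$ and $y\otimes y$ in $R\otimes R$, so $J=J_\lambda$ by Lemma 5.2(2). Therefore $\mathcal C\subseteq\mathcal C(q,\lambda)$. Both $\mathrm{Int}_q$ and $R$ lie in $\mathcal C$, so Proposition 5.5 and Lemma 2.4(3) give equality.

Finally, $\mathcal C(q,\lambda)$ does not contain $\mathcal O[e]$. It determines $q$ as the largest $q'$ for which $\mathcal O_{q'}$ is a member, and it determines $J_\lambda$ by (6.2). □

## 7 The Classification

In this section we show that the local choices are independent of each other.

**Theorem 7.1** *Let $k$ be an integrally closed noetherian domain of characteristic zero, and let $\Sigma$ be its set of height one primes with finite residue field. Idempotent $k$-plethories correspond bijectively, up to isomorphism, to families $(\mathcal C_{\mathfrak p})_{\mathfrak p\in\Sigma}$ in which each $\mathcal C_{\mathfrak p}$ is either the class of all $k_{\mathfrak p}$-algebras or one of the classes $\mathcal C(q,\lambda)$ over $k_{\mathfrak p}$. The closed class of such a family is*
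$$\{A: A_{\mathfrak p}\in\mathcal C_{\mathfrak p}\text{ for all }\mathfrak p\in\Sigma\}.\tag{7.1}$$

Proof: The primes in $\Sigma$ are maximal. Let $\mathcal C$ be a closed class and let $\mathfrak m\notin\Sigma$ be a maximal ideal. Every height one prime $\mathfrak p\subseteq\mathfrak m$ then has infinite residue field. Each $f\in\overline P$ maps $k_{\mathfrak p}$ into itself, so interpolation at points with distinct residues gives $f\in k_{\mathfrak p}[e]$. Since $k_{\mathfrak m}$ is the intersection in $K$ of these $k_{\mathfrak p}$, the member $k_{\mathfrak m}\otimes\overline P$ equals $k_{\mathfrak m}[e]$. Thus all $k_{\mathfrak m}$-algebras are members. By Proposition 4.2, Lemma 2.4(4) and Theorem 6.6, $\mathcal C$ has the form (7.1).

Conversely, any class (7.1) is closed under colimits and finite limits, since localization preserves these. For products, let $T$ be the $\mathfrak p$-power torsion of $A$. The condition $A_{\mathfrak p}\in\mathcal C(q,\lambda)$ reads
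$$a^q-a\in\mathfrak pA+T\quad(a\in A),\qquad\mathfrak p^mt^{p^{\lambda_m}}=0\quad(t\in T,\ m\ge0).$$
This passes to products, because $\mathfrak p$ is finitely generated and the second condition bounds the power of $\mathfrak p$ which kills $T$.

For a $k_{\mathfrak p}$-algebra the conditions at all other primes of $\Sigma$ are vacuous. So the class (7.1) determines each $\mathcal C_{\mathfrak p}$. □

**Corollary 7.2** *Idempotent $\mathbb Z$-plethories, and equally classes of rings closed under limits and colimits, correspond bijectively to the following data: a set $S$ of primes and, for each $p\in S$, a power $q_p>1$ of $p$ and a possibly empty partition $\lambda^{(p)}$ into distinct parts.*

**Corollary 7.3** *For an idempotent $\mathbb Z$-plethory $P$, the following are equivalent:*

1. *$P$ is contained in $\mathrm{Int}(\mathbb Z)$;*
2. *$P$ is torsion-free;*
3. *every $\lambda^{(p)}$ is empty.*

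*There are $2^{\aleph_0}$ idempotent $\mathbb Z$-plethories for which these fail.*

Proof: By (4.1), $\overline P\subseteq\mathrm{Int}(\mathbb Z)$, which gives (1)⇔(2). Each $\mathbb Z_{(p)}\otimes P$ is $\mathbb Z_{(p)}[e]$ or the algebra of Proposition 5.5, which gives (2)⇔(3). The count follows from Corollary 7.2. □

## 8 Separating Examples

In this section we separate the properties of being idempotent, being torsion-free, and supporting differentiation.

**Example 8.1** Take $q_p=p$ for all $p$, with $\lambda^{(2)}=(1)$ and all other partitions empty. The members are the rings $B\oplus T$, where $B$ is a binomial subring and $T$ is an ideal whose elements satisfy $2t=t^2=0$. Checking at each prime, the plethory is
$$P=\mathrm{Int}(\mathbb Z)[y]/(2y,y^2),\qquad e=x+y,$$
where $x$ is the variable of $\mathrm{Int}(\mathbb Z)$. It is idempotent and has torsion, so it answers Elliott's question negatively. It has a non-zero codereliction with values in $\mathbb F_2$, but none with values in $\mathbb Z$.

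The partition $(2,1)$ gives the relations $t^4=2t^2=4t=0$. The inadmissible partition $(1,1)$ would give $t^2=4t=0$, and these relations are not preserved by sums.

**Example 8.2** Take $S=\{2\}$, $q_2=4$ and $\lambda^{(2)}=\emptyset$. The plethory consists of the $f\in\mathbb Z[\tfrac12][e]$ which map $\mathbb Z_2[\zeta_3]$ into itself. It contains $(e^4-e)/2$ but not $(e^2-e)/2$. So it is torsion-free, but is not of the form $\mathrm{Int}(\mathbb Z)\cap l[e]$.

**Example 8.3** Let $k=\mathbb Z_{(p)}$, and let $D\subseteq\mathbb Q[e]$ be generated over $k$ by $e$ and all $(e^p-e)^n/n!$. In $D^{\otimes s}\subseteq\mathbb Q[e_1,\dots,e_s]$, consider the ideal generated by $p$ and the elements $(e_i^p-e_i)^n/n!$ with $n\geq1$. It has divided powers, and the quotient by it satisfies $a^p=a$. Hence $f(a)\in D^{\otimes s}$ for all $f\in D$, $a\in D^{\otimes s}$ and $s\ge0$. So the structure maps of $\mathbb Q[e]$, including composition, restrict to make $D$ a $k$-plethory.

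The ideal $(p,t)$ of $k[t]/t^2$ also has divided powers, so $\varepsilon$ is bijective at this algebra. No class $\mathcal C(q,\lambda)$ contains $k[t]/t^2$, and $D\ne k[e]$. Therefore $D$ is not idempotent. Thus containment in $K[e]$ does not by itself imply idempotence, contrary to an assertion in the abstract of [10]. None of our proofs uses results of that paper.

**Example 8.4** For every closed class, $M\mapsto L(\mathrm{Sym}\,M)$ is an algebra modality on $k$-modules with Seely isomorphisms, and so is dual to an additive bialgebra modality [4, §7]. For $k$ as in Theorem 7.1, only the trivial one, $\mathrm{Sym}$, has a deriving transformation. Indeed, a deriving transformation gives a derivation of $P$ with $e\mapsto1$, which makes $\overline P$ and its localizations stable under $d/de$. But $\mathrm{Int}_q$ contains $(x^q-x)/\pi$, whose derivative at $0$ is $-1/\pi$.

## 9 Conclusion

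A property of rings which survives all limits and colimits is imposed one prime at a time. At each prime it is either vacuous, or consists of a Fermat rule on the torsion-free quotient and a nilpotence rule on the torsion. Integer-valued polynomials record only the first rule. The second is detected by coderelictions which exist modulo $p$ but not integrally.

Characteristic zero is used in Propositions 4.1 and 6.4, and normality is used in the reduction to discrete valuation rings. We have not treated bases for which either hypothesis fails.

## A Proof of Lemma 5.2

For a sequence of positive integers $h_0\ge h_1\ge\cdots$ which is eventually $1$, put $J(h)=(\pi^my^{h_m}:m\ge0)$. This ideal determines $h$, since $h_m$ is the least $n\geq1$ with $\pi^my^n\in J(h)$.

**Lemma A.1** *The roots of $J(h)$ are closed under addition in every algebra if and only if $h_m=p^{\lambda_m}$ for an admissible partition $\lambda$.*

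Proof: It suffices to test the sum $X+Y$ in the quotient of $\mathcal O[X,Y]$ in which $X$ and $Y$ are universal roots. This quotient is a direct sum of cyclic modules generated by the monomials. For $i,j\ge1$, the element $\pi^sX^iY^j$ vanishes in it exactly when $\max(i,j)\ge h_s$. Expanding $\pi^m(X+Y)^{h_m}$, the condition becomes
$$\max(i,h_m-i)\ge h_{m+s}\qquad\text{for all }m\text{ and }0<i<h_m,$$
where $s$ is the valuation of $\binom{h_m}{i}$.

If $h_m$ is not a power of $p$, one of these binomial coefficients is a unit, and the condition fails. So suppose that $h_m=p^{\lambda_m}$ for all $m$.

When $\lambda_m>0$ we always have $s\ge v$, with equality for $i=h_m/p$. Hence the condition forces $\lambda_{m+v}<\lambda_m$. Conversely, this inequality gives
$$h_{m+s}\le h_m/p\le h_m/2\le\max(i,h_m-i).$$
Finally, $\lambda$ is admissible exactly when $\lambda_{m+v}<\lambda_m$ for all $m$ with $\lambda_m>0$. □

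The generators of $J_\lambda$ are monomials, so its roots are also closed under multiplication by arbitrary elements. This proves Lemma 5.2(1). Part (2) follows from Lemma A.1 and the next lemma.

**Lemma A.2** *Under the hypotheses of Lemma 5.2(2), $J=J(h)$ for some $h$.*

Proof: For a finitely generated $\mathcal O$-module $M$ put $V_n(M)=\pi^nM/\pi^{n+1}M$. The formula $\pi^nu\otimes\pi^nu'\mapsto\pi^n(u\otimes u')$ defines a natural map
$$V_n(M)\otimes_\kappa V_n(M')\longrightarrow V_n(M\otimes M').$$
It is an isomorphism, as one checks on cyclic modules.

The module $N=y\mathcal O[y]/J$ has finite length. Each $V_m(N)$ is a cyclic $\kappa[y]$-module, generated by $\pi^my$, on which $y$ is nilpotent. So it has a basis $\{\pi^my^i:1\le i<h_m\}$, and $\pi^my^{h_m}\in\pi^{m+1}N$. Multiplication by $\pi$ maps $V_m(N)$ onto $V_{m+1}(N)$, so $h$ is non-increasing. It is eventually $1$ because $\pi^bN=0$.

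Since $y\otimes y$ is a root of $J$, there is a linear map $\Delta:N\to N\otimes N$ with $\Delta(y^i)=y^i\otimes y^i$. Under the isomorphism above, $V_n(\Delta)$ sends each basis vector $\beta$ to $\beta\otimes\beta$. So $V_n(\Delta)$ is injective.

Suppose that $z=\pi^my^{h_m}$ is non-zero in $N$. Write $z=\pi^nu$ with $n>m$ as large as possible. Then
$$\Delta z=z\otimes y^{h_m}=u\otimes\pi^ny^{h_m}=u\otimes\pi^{n-m}z=\pi^{2n-m}\,u\otimes u.$$
This lies in $\pi^{n+1}(N\otimes N)$, contradicting the injectivity of $V_n(\Delta)$. Hence $J(h)\subseteq J$. Both $y\mathcal O[y]/J(h)$ and $N$ have length $\sum_m(h_m-1)$, so $J=J(h)$. □
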